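\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\A}{\texttt{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\select}{\ensuremath{\mathit{select}}}
\newcommand{\search}{\ensuremath{\mathit{search}}}
\newcommand{\ins}{\ensuremath{\mathit{insert}}}
\newcommand{\del}{\ensuremath{\mathit{delete}}}

\begin{document}

\title{A Short Proof of Near-Optimal Online Multiselection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{online multiselection}, selection and search queries on an unsorted array of $n$ elements must be answered as they arrive. Barbay, Gupta, Rao, and Sorenson [arXiv 2012] showed that $\B(1+o(1))+O(n+q'\log n)$ comparisons suffice deterministically, where $\B$ is the information-theoretic bound for the queries and $q'$ is the number of searches.

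We give a short proof of this theorem whose only outside ingredient is linear-time selection. Our algorithm alternates between merging sorted lists in pairs and cutting them at their exact median, and its analysis counts how many lists there are. The proof also sharpens the lower-order terms to $O(n\log(2+\B/n))$, and it extends to insertions and deletions.
\end{abstract}

\section{Introduction}
\label{section:intro}

Let $\A$ be an unsorted array of $n\ge2$ elements from an ordered universe. The query $\select(s)$ returns the element of rank~$s$, and its \emph{position} is~$s$. The query $\search(p)$ returns the rank of (the first copy of)~$p$ if $p$ occurs in~$\A$, and the number of elements smaller than~$p$ otherwise. Its position is the number returned. For a sequence of $q$ queries, let $S_q=\{s_0<s_1<\dots<s_{k+1}\}$ consist of their positions together with $s_0=0$ and $s_{k+1}=n$, and put $\Delta_i=s_{i+1}-s_i$. The information-theoretic bound for these queries is\footnote{All logarithms are to base~$2$.}
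\[
  \B=\B(S_q)=\log n!-\sum_{i=0}^{k}\log(\Delta_i!).
\]

When the ranks are known in advance, $\B-O(n)$ comparisons are necessary, and Dobkin and Munro~\cite{DM81} showed that $3\B+O(n)$ suffice. Kaligosi et al.~\cite{KMMS05} reduced this to $\B+O(n)$ in expectation and to $\B+o(\B)+O(n)$ deterministically. For queries that arrive online, Karp et al.~\cite{KMR88} introduced the method of building a search tree only where the queries go. Barbay et al.~\cite[Theorem~2]{BGRS12} then matched the deterministic bound of Kaligosi et al.\ online, with $O(\log n)$ further comparisons per search. Later work treats richer settings, with bounds that are tight up to constant factors~\cite{BOS16,SW20,BW24}; see~\cite{BW24} for a summary of the known results.

The deterministic algorithms of~\cite{KMMS05} and~\cite{BGRS12} keep the elements in sorted runs, partition the runs around an approximate median, and restore the run lengths by merging short runs of similar size. Their analysis relates the cost of each merge to the information that it gains. The online proof imports six lemmas from~\cite{KMMS05} and adds five more, which deal with approximate pivots, the information left in unfinished runs, the cost of partitioning, and small subproblems.

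\subsection{Our Results}

We reprove the theorem of Barbay et al.\ in the stronger form
\[
  \B+O\bigl(n\log(2+\B/n)\bigr)+q'(\log n+2),
\]
where $q'$ of the queries are searches (Theorem~\ref{theorem:main}). To our knowledge this error term is new even for deterministic offline algorithms. Their dynamic theorem follows as a corollary. We do not address their separate results on external memory.

The simplification comes from controlling only the \emph{number} of runs, whatever their individual lengths. Cutting all runs at the median halves their average length. Merging all runs in pairs doubles it, for at most one comparison per element. One such round per level therefore maintains the average length, which explains the leading constant~$1$. A logarithmic number of extra rounds raises the average length to $d^4$ on level~$d$. With runs that long, even \emph{exact} medians cost only $O(1)$ comparisons per element over all levels together. The recursion tree is then a fixed complete binary tree, and we need no information-theoretic accounting of merges and no analysis of pivot quality.

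Several ingredients are borrowed. Merging runs between partitioning steps is the idea of Kaligosi et al.~\cite{KMMS05}, and letting the runs grow with the depth is the idea of Barbay et al.~\cite{BGRS12}. The lazily built tree of medians comes from Karp et al.~\cite{KMR88}. Lemma~\ref{lemma:entropy} is a form of the classical entropy bound for splitting at medians~\cite{DM81}, and Lemma~\ref{lemma:median} is a weak, one-step version of the selection method of Frederickson and Johnson for sorted lists~\cite{FJ82}. We prove both lemmas in full.

\subsection{Preliminaries}

We count comparisons between keys, in the worst case. A \emph{run} is a sorted list, possibly empty. Two runs can be merged with at most one comparison per element. The one result that we use without proof is the following.

\begin{fact}[Blum et al.~\cite{BFPRT73}]
\label{fact:select}
Given $m$ distinct elements and a rank~$j$, one can find the element of rank~$j$, and partition the others around it, deterministically with $O(m)$ comparisons and time.
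\end{fact}

Let $N$ be the power of two with $n<N\le2n$. We pad $\A$ to length~$N$ with copies of $+\infty$ and break ties between array elements by index, so each element has its own rank in $\{1,\dots,N\}$. The \emph{median} of a set of even size~$m$ is its $(m/2)$th smallest element.

\section{The Online Algorithm}
\label{section:algorithm}

Let $T$ be the complete binary tree whose leaves are the ranks $1,\dots,N$ in order. The root is on level~$1$. The leaves below a node~$v$ on level~$d$ form an interval $I(v)$ of
\[
  m_d=N/2^{d-1}
\]
ranks. The \emph{elements of~$v$} are those whose ranks lie in~$I(v)$. A node receives its elements from its parent as a collection of runs. Initially the root holds $N$ runs of length one.

\paragraph{Expansion.}
The first time a query reaches an internal node~$v$, say on level~$d$, we \emph{expand}~$v$ in two steps.
\begin{enumerate}
\item While $v$ has more than $\max\{1,\,m_d/d^4\}$ runs, pair up all its runs arbitrarily and merge each pair. Each iteration is called a \emph{round}.
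\item Find the median of the elements of~$v$ and store it as the \emph{pivot} of~$v$. Cut each run in two, giving the elements up to the pivot to the left child and the rest to the right child. If there is just one run, this needs no comparisons. Otherwise use Lemma~\ref{lemma:median} below with $t=d^2$.
\end{enumerate}
Empty runs are kept, so each child receives exactly as many runs as $v$ had after Step~1. The number of runs is thus always a power of two, and the pairing in Step~1 is always possible.

\paragraph{Selection.}
To answer $\select(s)$, walk from the root to leaf~$s$, expanding nodes as needed, and return the element of that leaf.

\paragraph{Search.}
To answer $\search(p)$, walk down from the root, expanding nodes as needed. Go left if $p$ is at most the pivot, and right otherwise. The walk ends at the least rank~$j$ whose element is at least~$p$, which exists because of the padding. Return $j$ if that element equals~$p$, and $j-1$ otherwise. Apart from expansions, this takes $\log N+1\le\log n+2$ comparisons.

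\section{A Lemma on Depth and Entropy}
\label{section:entropy}

Fix a nonempty sequence of queries. For a rank~$x$, let $D(x)\ge1$ be the number of expanded nodes~$v$ with $x\in I(v)$. These nodes lie on levels $1,\dots,D(x)$, one on each.

\begin{lemma}
\label{lemma:entropy}
$\sum_{x=1}^N D(x)\le\B+13n$.
\end{lemma}

\begin{proof}
Divide the ranks into the \emph{gaps} $\{s_i+1,\dots,s_{i+1}\}$ for $0\le i\le k$, and the padding gap $\{n+1,\dots,N\}$. Call the first and last ranks of a gap its \emph{ends}. A query with position~$s$ walks to leaf $s$ or $s+1$, so every expanded interval contains an end of some gap.

Consider a gap~$G$ of size~$\Delta$. An expanded interval that meets~$G$ cannot lie strictly between the ends of~$G$, so it contains one of them. Hence at most two expanded intervals on each level meet~$G$, and
\[
  \sum_{x\in G}D(x)\;\le\;\sum_{d\ge1}\min\{\Delta,\,4N/2^d\}\;\le\;\Delta\log(N/\Delta)+4\Delta .
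\]
For the last step, note that at most $\log(N/\Delta)+2$ terms have $4N/2^d>\Delta$, and the others form a geometric series with sum at most~$2\Delta$.

The padding gap contributes at most $N+4n\le6n$. The other gaps contribute at most $\sum_i\Delta_i\log(n/\Delta_i)+5n$, since $N\le2n$. Finally, $n!\ge(n/e)^n$ and $\Delta_i!\le\Delta_i^{\Delta_i}$ give $\sum_i\Delta_i\log(n/\Delta_i)\le\B+2n$.
\end{proof}

\section{Optimal Online Multiselection}
\label{section:optimal}

\begin{theorem}[Optimal Online Multiselection]
\label{theorem:main}
The deterministic algorithm of Section~\ref{section:algorithm} answers any online sequence of $q$ selection and search queries, $q'$ of them searches, with at most
\[
  \B(S_q)+O\bigl(n\log(2+\B(S_q)/n)\bigr)+q'(\log n+2)
\]
comparisons. In particular, it uses $\B(S_q)(1+o(1))+O(n+q'\log n)$ comparisons.
\end{theorem}

The second statement follows from the first, because $n\log(2+\B/n)$ is $O(n)$ when $\B/n$ is bounded and $o(\B)$ when $\B/n\to\infty$. To prove the first, we bound the two steps of an expansion separately and then add up.

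\subsection{Merging}

A round at a node costs at most one comparison for each element of that node, so it is enough to count rounds.

\begin{lemma}
\label{lemma:merge}
The element of rank~$x$ takes part in at most $D(x)+4\log D(x)$ rounds.
\end{lemma}

\begin{proof}
Each round halves the number of runs, and passing to a child preserves it. So just before the element's $j$th round, its node has $N/2^{j-1}$ runs. If this round occurs on level~$d$, the condition in Step~1 says that
\[
  \frac{N}{2^{j-1}}>\frac{N}{2^{d-1}d^4},
\]
that is, $j<d+4\log d$. The lemma follows because $d\le D(x)$.
\end{proof}

\subsection{Pivot Finding and Partitioning}

\begin{lemma}
\label{lemma:median}
Let $t\ge1$ be an integer, and let an even number~$m$ of distinct elements be given as $r\le m/t^2$ runs. Then $O(m/t)$ comparisons suffice to find their median and to partition them around it.
\end{lemma}

\begin{proof}
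Put $a=\max\{0,\lfloor m/(2t)\rfloor-r\}$. We first discard $at$ elements on each side of the median. If $a=0$ there is nothing to discard, so suppose that $a>0$.

Starting from its small end, divide each run into blocks of $t$ elements and a remainder of fewer than~$t$. The number of blocks is at most $m/t$ and at least $m/t-r\ge a$. Apply Fact~\ref{fact:select} to the block maxima to find the $a$th smallest of them, $y$, and mark the $a$ blocks whose maxima are at most~$y$. Each run has fewer than $t$ unmarked elements below~$y$, since $t$ of them would include another whole block. So the rank of~$y$ is less than $at+rt\le m/2$, and all $at$ marked elements are smaller than the median. The same procedure, with the order reversed, finds $at$ elements larger than the median.

Discarding both sets leaves the median unchanged. Whether or not $a=0$, the number of remaining elements is
\[
  m-2at\;<\;2(r+1)t\;\le\;4rt\;\le\;4m/t,
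\]
and we finish by applying Fact~\ref{fact:select} to them. In all, we have made at most three selections, each on $O(m/t)$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

If a node on level~$d$ has more than one run after Step~1, then it has at most $m_d/d^4$ runs, so Lemma~\ref{lemma:median} applies with $t=d^2$. Step~2 therefore costs $O(1/d^2)$ comparisons per element of the node. As $\sum_d1/d^2$ converges, all executions of Step~2 together cost $O(N)$.

Let $W=\sum_xD(x)$. By Lemma~\ref{lemma:merge} and the concavity of the logarithm, all executions of Step~1 together cost at most
\[
  \sum_{x=1}^N\bigl(D(x)+4\log D(x)\bigr)
  \;\le\;W+4N\log(W/N)
  \;\le\;\B+13n+8n\log(13+\B/n),
\]
where the last step uses Lemma~\ref{lemma:entropy} and $n<N\le2n$. The only other comparisons are the at most $\log n+2$ made by each search on its way down. \qed

\medskip
The algorithm is also efficient in time. A node on level~$d$ receives at most $2m_d$ runs, so each round and each execution of Step~2 takes $O(m_d)$ time. The total is $O(\B+n+q\log n)$.

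\section{Optimal Online Dynamic Multiselection}
\label{section:dynamic}

We now also allow $\ins(p)$, which adds the key~$p$, and $\del(i)$, which removes the element of current rank~$i$. Here the keys present at any one time are assumed distinct. To define $\B(S_q)$, let $K$ be the set of all keys that are selected, searched for, or inserted. The positions in $S_q$ are the ranks of these keys in the final array, where the rank of a key, present or not, is the number of elements not exceeding it. For $q=O(n)$, the following corollary gives the dynamic bound of Barbay et al.~\cite[Theorem~3]{BGRS12}.

\begin{corollary}
Starting from $n$ elements, any online sequence of $q$ operations, $q'$ of them searches, insertions, or deletions, can be served deterministically with
\[
  \B(S_q)+O\bigl(n\log(2+\B(S_q)/n)+q'\log(n+q')\bigr)
\]
comparisons.
\end{corollary}

\begin{proof}
Run the static algorithm on the original array~$\A$. Alongside it, keep a sorted list that initially consists of $n$ placeholders, the $j$th standing for the element of rank~$j$ in~$\A$. Inserted keys are stored explicitly in this list. Deleted entries are marked and stay in place.

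A deletion marks the $i$th unmarked entry, without comparisons. A selection looks up the appropriate unmarked entry and, if it is the $j$th placeholder, calls the static $\select(j)$. To insert or search for~$p$, call the static $\search(p)$, and then binary search among the inserted keys between the two placeholders so identified. This locates the first entry that is at least~$p$, with $O(\log(n+q'))$ further comparisons. An insertion puts $p$ just before that entry (or at the end if there is none). For a search, $p$ is present exactly when that entry is unmarked and equals~$p$, and the rank is found by counting unmarked entries.

Let $\B_0$ be the information-theoretic bound for the static calls. Then $2^{\B_0}$ is the multinomial coefficient of the gaps into which a subset of~$K$ cuts~$\A$. Cutting at all of~$K$ can only increase this coefficient, and each insertion or deletion then changes it by a factor of at most $n+q'$. Hence $\B_0\le\B(S_q)+q'\log(n+q')$. Substituting this into Theorem~\ref{theorem:main}, and using $\log(u+z)\le\log u+z$ for $u\ge2$ and $z\ge0$, gives the claim.
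\end{proof}

\end{document}
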